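# Reduction of big-isotropic structures from a single identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Vaisman's reduction theorem for integrable isotropic subbundles of $TM\oplus T^*M$. In a chart, integrability is one first-order identity. In an adapted chart, reduction deletes components and preserves the pairing, so the identity survives. The surviving identity shows both that the reduced spaces are constant along the fibres and that they form an integrable structure. The proof uses no flows, holonomy or reduced Courant algebroid, and no theorem on pullbacks.

## 1. Introduction

Everything is smooth. The bundle $\mathbb TM=TM\oplus T^*M$ carries the nondegenerate pairing and the Courant bracket [5]
$$
\langle (X,\alpha),(Y,\beta)\rangle=\alpha(Y)+\beta(X),
$$
$$
[(X,\alpha),(Y,\beta)]=\Big([X,Y],\ L_X\beta-L_Y\alpha+\tfrac12 d\big(\alpha(Y)-\beta(X)\big)\Big).
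$$
A *big-isotropic structure* is a subbundle $E\subset\mathbb TM$ with $E\subset E^\perp$. It is *integrable* if its sections are closed under the bracket. Dirac structures are the integrable ones with $E=E^\perp$.

For a map $f$, the pullback and pushforward of a subspace $L$ are defined at each point of the domain by
$$
f^!L=\{(X,f^*\alpha):(f_*X,\alpha)\in L\},\qquad f_!L=\{(f_*X,\alpha):(X,f^*\alpha)\in L\}.
$$

The reduction theorem of [9] is the following.

**Theorem 1** (Vaisman [9, Proposition 5.6]). *Let $E$ be an integrable big-isotropic structure on $M$. Let $\iota:N\to M$ be an embedded submanifold, let $\pi:N\to Q$ be a surjective submersion with connected fibres, and put $V=\ker\pi_*$. Assume:*

*(a) the spaces*
$$A=E\cap(TN\oplus T^*M|_N),\qquad A'=E^\perp\cap(TN\oplus T^*M|_N)$$
*have constant dimension;*

*(b) for each $X\in V$ there is $\alpha\in\operatorname{ann}TN$ with $(X,\alpha)\in E$.*

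*Then $\pi_!\iota^!E_x$ depends only on $\pi(x)$, and these spaces form an integrable big-isotropic structure $E^{\rm red}$ on $Q$. Moreover, $\pi^!E^{\rm red}=\iota^!E$.*

In [9] the fibres of $\pi$ are the leaves of a foliation with leaf space $Q$. This is our assumption on $\pi$.

### Earlier proofs

Vaisman first proves that $\iota^!E$ is a smooth integrable structure on $N$. He then constructs projectable frames by holonomy transport and uses them to carry integrability to $Q$. The argument runs through Propositions 4.1 and 5.2–5.5 and Corollaries 4.1 and 5.1 of [9].

The shortest route I know in the literature is written for Dirac structures. It combines Courant's theorem on pullbacks ([5]; see [2, Proposition 5.6]) with the "basic criterion" of Frejlich and Mărcuț [7, Proposition 1]. The proof of that criterion uses flows of vertical vector fields, followed by a second application of the pullback theorem. The 2026 treatment of Dirac reduction by Aguero, Arsie, Frejlich and Mencattini [1] also rests on these two results.

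Another approach first reduces the ambient Courant algebroid. It is due to Bursztyn, Cavalcanti and Gualtieri [4], Zambon [12], and Bursztyn, Cattaneo, Mehta and Zambon [3]. Vysoký [11] treats non-maximal isotropic subbundles by composing Courant algebroid relations. These works cover settings that we do not consider.

### What is new

The contribution is the proof. Beyond linear algebra, Vaisman's route and the shorter Dirac route each need three separate arguments. We remove the first and read the other two from one equation, (3) below.

| Task | Earlier proofs | This proof |
|---|---|---|
| Integrability of $\iota^!E$ | Pullback theorem | Not needed |
| Constancy along fibres | Integrate infinitesimal symmetries to flows or holonomy | Put $\bar a=0$ in (3) |
| Integrability on $Q$ | Brackets of related sections, or the pullback theorem again | Equation (3) itself |

We use only the product rule, adapted coordinates, and elementary facts about bundle maps of constant rank. No differential equation is solved, and the bracket is computed once.

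Two ingredients are standard, and both are proved below. Formula (2) is the coordinate form of the Dorfman bracket, known in physics as the generalized Lie derivative [8]. The linear algebra of $K^\perp/K$ in Step 1 is that of [4, 12]. I have not found elsewhere the argument of Steps 2–4, which transfers the integrability identity before the reduced bundle is known to descend.

Section 2 is the complete proof. Section 3 gives consequences, including the other principal result of [9], the uniqueness of the transversal structure.

## 2. The proof

In a chart, a section of $\mathbb TM$ is a function with values in $\mathbb R^m\oplus(\mathbb R^m)^*$. Write $D_X$ for its ordinary directional derivative. Throughout this section, $X,Y,Z$ denote the vector parts of $a,b,c$.

**Lemma 2.** *A big-isotropic structure $E$ is integrable over a chart if and only if*
$$
\langle D_Xb,\,c\rangle=\langle a,\,D_Zb-D_Yc\rangle \tag{1}
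$$
*for all local sections $a,b$ of $E$ and $c$ of $E^\perp$.*

*Proof.* Let $a=(X,\alpha)$ and $b=(Y,\beta)$. Since $\langle a,b\rangle=0$, we have $[a,b]=([X,Y],\,L_X\beta-i_Yd\alpha)$. Substitute
$$
\begin{aligned}
[X,Y]&=D_XY-D_YX,\\
(L_X\beta)(Z)&=(D_X\beta)(Z)+\beta(D_ZX),\\
d\alpha(Y,Z)&=(D_Y\alpha)(Z)-(D_Z\alpha)(Y)
\end{aligned}
$$
to get
$$
\langle[a,b],c\rangle=\langle D_Xb,c\rangle-\langle D_Ya,c\rangle+\langle D_Za,b\rangle. \tag{2}
$$
Differentiating $\langle a,c\rangle=\langle a,b\rangle=0$ turns the last two terms into $\langle a,D_Yc-D_Zb\rangle$. So (1) says that $[a,b]$ lies in $E^{\perp\perp}=E$. ∎

Note that $a$ is not differentiated in (1). The identity therefore applies at a point $x$ to any single vector $a\in E_x$.

**Proof of Theorem 1.**

*Step 1: linear algebra.* In $\mathbb TM|_N$, put
$$K=V\oplus\operatorname{ann}TN\ \subset\ K^\perp=TN\oplus\operatorname{ann}V.$$
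Define a bundle map $r:K^\perp\to\pi^*\mathbb TQ$, also written $a\mapsto\bar a$, by
$$
r(X,\alpha)=(\pi_*X,\bar\alpha),\qquad\text{where }\pi^*\bar\alpha=\iota^*\alpha .
$$
It is surjective, has kernel $K$, and preserves the pairing.

Let $(Y,\beta)\in A'$ and $X\in V$. Pairing $(Y,\beta)$ with the element $(X,\alpha)$ given by (b) shows that $\beta(X)=0$. Hence $A\subset A'\subset K^\perp$, so
$$A=E\cap K^\perp,\qquad A'=E^\perp\cap K^\perp.$$
Put $R=r(A)$. By the definitions, $R_x=\pi_!\iota^!E_x$. Since $A^\perp=E^\perp+K$,
$$
R^\perp=r\big((E^\perp+K)\cap K^\perp\big)=r(A'+K)=r(A')\supset R .
$$

By (a), $A$ and $A'$ are subbundles. The kernel of $r|_A$ is $E\cap K=(E^\perp+K^\perp)^\perp$, which has constant dimension because $E^\perp\cap K^\perp=A'$ does. Thus $R$ is an isotropic subbundle. The bundle maps $A\to R$ and $A'\to R^\perp$ are surjective, so local sections lift.

*Step 2: the reduced identity.* Near a point of $N$, choose coordinates $(u,v,w)$ with $N=\{w=0\}$ and $\pi(u,v,0)=u$. Then $K^\perp$ is the constant subspace spanned by the $\partial_u,\partial_v,du,dw$, and $r$ deletes the $\partial_v$ and $dw$ components. So differentiation along $N$ preserves $K^\perp$ and commutes with $r$.

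Let $a\in A_x$, and let $b,c$ be sections of $A,A'$ near $x$. Extend $b,c$ to local sections of $E,E^\perp$ and apply (1). Only derivatives along $N$ occur, because $X,Y,Z$ are tangent to $N$. Since $r$ preserves the pairing, we obtain at $x$
$$
\langle D_X\bar b,\,\bar c\rangle=\langle \bar a,\,D_Z\bar b-D_Y\bar c\rangle. \tag{3}
$$

*Step 3: descent.* Let $X\in V_x$. By (b) there is $a=(X,\alpha)\in E\cap K$, so that $\bar a=0$. Then (3) gives $D_X\bar b\in R^{\perp\perp}=R$. Thus vertical derivatives of sections of $R$ lie in $R$.

Fix a complement $C$ of $R_x$. Near $x$, the bundle $R$ is complementary to $C$, so it has a frame $e_i+h_i$ with $e_i$ constant and $h_i$ valued in $C$. The vertical derivatives of this frame lie in $R\cap C=0$. Hence $R$ is locally independent of $v$.

The fibres of $\pi$ are connected, so $R_x$ depends only on $\pi(x)$. Call it $E^{\rm red}_{\pi(x)}$. Restricting $R$ to a slice $v=\text{const}$ shows that $E^{\rm red}$ is a smooth isotropic subbundle of $\mathbb TQ$.

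*Step 4: integrability.* Take two local sections of $E^{\rm red}$ and one of $(E^{\rm red})^\perp$. Viewed as functions of $(u,v)$ independent of $v$, they are sections of $R$, $R$ and $R^\perp$. By Step 1 they have the form $\bar a,\bar b,\bar c$.

On functions independent of $v$, differentiating along $X,Y,Z$ is the same as differentiating along $\pi_*X,\pi_*Y,\pi_*Z$. These are the vector parts of $\bar a,\bar b,\bar c$. So (3) is exactly (1) for $E^{\rm red}$, which is therefore integrable.

Finally, $\pi^!R_x=\iota^!E_x+V_x$ by the definition of $r$, and $V_x\subset\iota^!E_x$ by (b). Hence $\pi^!E^{\rm red}=\iota^!E$. ∎

## 3. Consequences

### 3.1. A weaker rank hypothesis

Vaisman also states the theorem assuming only that $\iota^!E$ is smooth [10, Section 4]. This version follows by a density argument of the kind used in [7, Section 3].

**Corollary 3.** *In Theorem 1, hypothesis (a) may be replaced by the assumption that $\iota^!E$ is a subbundle of $\mathbb TN$.*

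*Proof.* The pointwise equality $\pi^!R_x=\iota^!E_x$ used only (b). It identifies $R$ with $\iota^!E/V$, so $R$ is a subbundle.

The functions $\dim A$ and $\dim A'$ are upper semicontinuous, hence locally constant on a dense open set $N_0\subset N$. Theorem 1 applies to small coordinate boxes in $N_0$. So in adapted charts the vertical derivatives of the smooth Grassmannian-valued map $x\mapsto R_x$ vanish on $N_0$, and therefore on $N$.

Thus $R$ descends to a smooth isotropic subbundle $E^{\rm red}$. It satisfies (1) on the dense open set $\pi(N_0)$, and so everywhere. ∎

### 3.2. Arbitrary maps

**Corollary 4.** *Let $E$ and $\pi:N\to Q$ be as in Theorem 1, and let $f:N\to M$ be any smooth map. Assume that $V\subset f^!E$ and that the spaces*
$$\{(X,\alpha):(f_*X,\alpha)\in E\},\qquad \{(X,\alpha):(f_*X,\alpha)\in E^\perp\}$$
*have constant dimension over $N$. Then the conclusions of Theorem 1 hold with $f$ in place of $\iota$.*

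*Proof.* On $N\times M$, let $\widetilde E$ be spanned by the vector fields of $N$ and the sections of $E$. It is isotropic, and brackets of these generators lie in $\widetilde E$. So it is integrable, because $[a,gb]=g[a,b]+(Xg)b$ for orthogonal sections $a,b$ and any function $g$.

Its orthogonal is spanned by $TN$ and $E^\perp$, and its pullback to the graph of $f$ is $f^!E$. The assumptions are (a) and (b) for this graph, so Theorem 1 applies. ∎

The constant-dimension conditions hold whenever $f$ is transverse to $\operatorname{pr}_{TM}E$. Indeed, the two spaces are then the kernels of the surjections $(X,e)\mapsto f_*X-\operatorname{pr}_{TM}e$, with $e$ in $E$ or in $E^\perp$.

### 3.3. The transversal structure

Let $S\cong\mathbb R^d$ be an embedded coordinate ball in a characteristic leaf of $E$, so that $T_xS=\operatorname{pr}_{TM}E_x$ for $x\in S$. A *transversal* at $x$ is a submanifold $T$ through $x$ with $T_xT\oplus T_xS=T_xM$. By Theorem 1 with $\pi=\mathrm{id}$, the pullback of $E$ to $T$ is an integrable big-isotropic structure near $x$.

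For a tubular projection $p$ onto $S$, put
$$F=\ker p_*,\qquad P=E\cap(TM\oplus\operatorname{ann}F).$$
Vaisman calls $E$ *strongly locally decomposable* if $TM=\operatorname{pr}_{TM}P\oplus F$ near $S$ for every such $p$ [9, Definition 4.1].

**Corollary 5** ([9, Proposition 4.3]). *If $E$ is strongly locally decomposable, the structures induced on any two transversals $T_0,T_1$ at points $x_0,x_1\in S$ have diffeomorphic germs.*

*Proof.* We move one transversal to the other as Dufour and Wade do [6], and obtain invariance from reduction.

The case $d=0$ is trivial. Otherwise we may assume $x_0\ne x_1$, by comparing both transversals with a third. Choose $p$ so that $T_i$ is a fibre near $x_i$. To do this, patch local retractions onto $S\cong\mathbb R^d$ by a partition of unity; near $S$, any smooth retraction is a tubular projection.

The map $P\to p^*TS$, $(X,\alpha)\mapsto p_*X$, is onto by hypothesis. Its kernel is $E\cap(F\oplus\operatorname{ann}F)$. At a point of $S$, an element of this kernel has $X\in TS\cap F=0$. Then $\alpha$ kills $TS$ by isotropy and also kills $F$, so $\alpha=0$. The kernel therefore vanishes near $S$, and there $P$ is a subbundle isomorphic to $p^*TS$.

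Lift the constant vector field $x_1-x_0$ to a section $(X,\alpha)$ of $P$. Along $S$, the field $X$ is tangent to $S$ and equals $x_1-x_0$. Its flow $\varphi_t$ is thus defined near $x_0$ for $t$ in an open interval $I\supset[0,1]$. It carries fibres of $p$ to fibres, and $\varphi_1$ carries the germ of $T_0$ to that of $T_1$.

Shrink $T_0$ and define $f:T_0\times I\to M$ by $f(y,t)=\varphi_t(y)$. The image of $f_*$ is $F+\mathbb RX$, so $f$ is transverse to $\operatorname{pr}_{TM}E$. The form $\alpha$ kills $F$ and, by isotropy, $X$. Hence $f^*\alpha=0$ and $(\partial_t,0)\in f^!E$.

Corollary 4, applied to the projection $\pi:T_0\times I\to T_0$, gives $f^!E=\pi^!E^{\rm red}$. Pulling back by $y\mapsto(y,t)$ gives $(\varphi_t|_{T_0})^!E=E^{\rm red}$ for every $t$. Comparing $t=0$ with $t=1$ finishes the proof. ∎

## References

1. D. Aguero, A. Arsie, P. Frejlich, I. Mencattini, *Concurring reduction schemes for Dirac structures*, arXiv:2604.26196.
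2. H. Bursztyn, *A brief introduction to Dirac manifolds*, arXiv:1112.5037.
3. H. Bursztyn, A. S. Cattaneo, R. A. Mehta, M. Zambon, *Graded geometry and generalized reduction*, arXiv:2306.01508.
4. H. Bursztyn, G. R. Cavalcanti, M. Gualtieri, *Reduction of Courant algebroids and generalized complex structures*, Adv. Math. 211 (2007), 726–765.
5. T. J. Courant, *Dirac manifolds*, Trans. Amer. Math. Soc. 319 (1990), 631–661.
6. J.-P. Dufour, A. Wade, *On the local structure of Dirac manifolds*, arXiv:math/0405257.
7. P. Frejlich, I. Mărcuț, *On dual pairs in Dirac geometry*, arXiv:1602.02700.
8. O. Hohm, C. Hull, B. Zwiebach, *Generalized metric formulation of double field theory*, arXiv:1006.4823.
9. I. Vaisman, *Isotropic subbundles of $TM\oplus T^*M$*, arXiv:math/0610522.
10. I. Vaisman, *Weak-Hamiltonian dynamical systems*, arXiv:math/0701163.
11. J. Vysoký, *Hitchhiker's guide to Courant algebroid relations*, arXiv:1910.05347.
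12. M. Zambon, *Reduction of branes in generalized complex geometry*, arXiv:math/0701740.
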